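\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfmu}{\bm{\mu}}
\newcommand{\ErRe}{Erd\H{o}s--R\'{e}nyi}

\begin{document}
\title{A Counting Proof of Partial Recovery via $k$-Core Alignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Cullina, Kiyavash, Mittal, and Poor showed that the $k$-core alignment estimator matches almost all vertices of two sufficiently correlated \ErRe{} graphs, and makes no mistakes, once the average degree of their intersection diverges.
  We give a short, self-contained proof of this theorem.
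  A single incorrect alignment produces a great many sequences of independent coincidences between the two graphs.
  The expected number of these sequences is much smaller, so Markov's inequality excludes all incorrect alignments.
  The argument also relaxes the assumption that the intersection has edge density at most $1/(8e^3)$: any density bounded away from one is allowed.
\end{abstract}

In graph alignment, one observes two correlated graphs and tries to find the hidden bijection between their vertices.
When the graphs are sparse, some vertices cannot be identified, and a natural goal is to match almost all vertices while never reporting a wrong pair.
Cullina, Kiyavash, Mittal, and Poor \cite{CKMP} achieved this by searching for a common subgraph of minimum degree $k$.

The difficult part of their theorem is to show that no such subgraph uses a wrong pair, because the edges of a wrongly aligned intersection are dependent.
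We prove this by one first moment count, which never requires the joint distribution of dependent edges.

\subsection*{Related work}
The correlated \ErRe{} model goes back to Pedarsani and Grossglauser \cite{PG}, and Cullina and Kiyavash \cite{CK} located its threshold for exact recovery.
The proof in \cite{CKMP} reduces the problem to a tail bound for ``weak'' $k$-core alignments that are maximal with respect to the true bijection.
It obtains that bound by decomposing the vertex pairs into paths and cycles and estimating the generating function of each piece.
The size of the core is taken from a theorem of {\L}uczak \cite{Luczak}.
Hall and Massouli\'e \cite{HM} treated a similar generating function by recurrences, for an estimator that may make errors.

The closest earlier work, and the simplest analysis of the estimator known to us, is that of Gaudio, R\'acz, and Sridhar \cite{GRS}, which R\'acz and Sridhar \cite{RS} extended to inhomogeneous graphs.
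It keeps the reduction of \cite{CKMP}, treats transposed vertex pairs as a separate sum, splits the other pairs into three independent classes by coloring their dependency graph, and applies Chernoff bounds.
The results in \cite{RS} assume edge probabilities at most $n^{-\alpha+o(1)}$ with $\alpha>1/2$; Yang and Chung \cite{YC} adapted the $k$-core analysis to denser graphs.
Finer results on partial and almost exact recovery appear in \cite{WXY,DD,Vassaux}, but those guarantees permit wrong pairs.

Our proof shares two things with \cite{CKMP,GRS}: a union bound organized by the number of wrong pairs, and the fact that an edge of the intersection interacts with at most two others.
It needs no reduction to maximal matchings, no decomposition or coloring, and no generating function for a wrong alignment.
Applying Markov's inequality to a count of sequences of independent events is an idea from the deletion method of R\"odl and Ruci\'nski \cite{RR} and Janson and Ruci\'nski \cite{JR}.
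What we contribute is its use for $k$-core alignment.
Our bound on the size of the core is a standard peeling argument, written out so that the binomial Chernoff bound is the only result we quote.

\section{Model}
\subsection{Notation}
Random objects are set in boldface.
Both graphs have the vertex set $[n]=\{0,\dots,n-1\}$, and $\binom{[n]}{2}$ is the set of its two-element subsets.
A graph $G$ is identified with its edge indicator function, and $\delta(G)$ is its minimum degree, taken to be $\infty$ if $G$ has no vertices.
A \emph{matching} $\mu$ is an injective map from a subset of $[n]$ to $[n]$.
We also view it as the set of pairs $(u,\mu(u))$, which gives meaning to $|\mu|$ and $\mu\subseteq\mu'$.
For $w=\{u,v\}$ we write $\mu(w)=\{\mu(u),\mu(v)\}$.

\subsection{Correlated graphs}
Let $p=(p_{00},p_{01},p_{10},p_{11})$ be a probability distribution on $\{0,1\}^2$, which may depend on $n$.
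Let $\bfmu$ be a uniformly random bijection of $[n]$.
Given $\bfmu$, the pairs $\bigl(\bfG_a(w),\bfG_b(\bfmu(w))\bigr)$, for $w\in\binom{[n]}{2}$, are independent with distribution $p$.
An estimator sees only $\bfG_a$ and $\bfG_b$.
Put
\[
  \lambda = np_{11}, \qquad q=(p_{11}+p_{10})(p_{11}+p_{01}).
\]
Two vertex pairs, one in each graph, are both edges with probability $p_{11}$ if they correspond under $\bfmu$, and with probability $q$ if they do not.

\subsection{$k$-cores and $k$-core alignments}
The \emph{$k$-core} of a graph is the union of all vertex sets that induce a subgraph of minimum degree at least $k$.
It is itself such a set.

\begin{definition}[\cite{CKMP}]
  The \emph{aligned intersection} $G_a\wedge_\mu G_b$ is the graph on the domain of $\mu$ in which $w$ is an edge if $G_a(w)=G_b(\mu(w))=1$.
  A \emph{$k$-core alignment} is a matching that is maximal under inclusion subject to $\delta(G_a\wedge_\mu G_b)\geq k$.
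  The estimator $\hat{\bfmu}_k$ returns any $k$-core alignment of $\bfG_a$ and $\bfG_b$.
\end{definition}

\subsection{Results}
\begin{theorem}[Achievability]
  \label{thm:main}
  Fix $\epsilon>0$. Suppose that $p$ and the integer $k=k(n)$ satisfy
  \begin{gather}
    \lambda\to\infty, \label{density}\\
    \frac{p_{01}p_{10}}{p_{00}p_{11}}+p_{01}+p_{10}\leq n^{-\Omega(1)}, \label{correlation}\\
    (p_{11}+\epsilon)\lambda\leq k\leq(1-\epsilon)\lambda. \label{window}
  \end{gather}
  Then with probability $1-o(1)$ the $k$-core alignment is unique, $\hat{\bfmu}_k\subseteq\bfmu$, and
  \[
    |\hat{\bfmu}_k|\geq n\bigl(1-e^{-\epsilon^2\lambda/10}\bigr)=n(1-o(1)).
  \]
\end{theorem}

The main theorem of \cite{CKMP} (Theorem~1 there) assumes \eqref{density}, \eqref{correlation}, and $p_{11}\leq 1/(8e^3)$.
It asserts that for some $k$, with probability $1-o(1)$, $\hat{\bfmu}_k\subseteq\bfmu$ and $|\hat{\bfmu}_k|\geq n(1-o(1))$.
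This is the case $\epsilon=1/4$, $k=\lceil\lambda/2\rceil$ of Theorem~\ref{thm:main}.
More generally, \eqref{window} has a solution for some $\epsilon$ and all large $n$ whenever $p_{11}$ is bounded away from one.
Section~\ref{section:achievability} proves Theorem~\ref{thm:main}.

Condition \eqref{density} is necessary, by the second theorem of \cite{CKMP}.

\begin{theorem}[Converse \cite{CKMP}]
  \label{thm:converse}
  Suppose that $\lambda=O(1)$ and $p_{01}p_{10}<p_{00}p_{11}$, and let $r=o(n)$ be a nonnegative integer.
  For every estimator $\hat{\bfmu}$, the event that $\hat{\bfmu}\subseteq\bfmu$ and $|\hat{\bfmu}|\geq n-r$ has probability $o(1)$.
\end{theorem}

For completeness, Section~\ref{section:converse} gives a condensed form of their argument.
It is not used in the proof of Theorem~\ref{thm:main}.

\subsection{Proof outline}
Suppose that a matching has $d$ wrong pairs and that its aligned intersection has minimum degree at least $k$.
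We list edges at the wrongly matched vertices one after another, keeping the listed edges independent.
There are about $kd$ choices at first, and each choice removes at most six, so a list much shorter than $kd$ still has about $kd$ choices at every step.
In expectation, however, each step contributes only a factor $nqd$.
Since $k$ exceeds $nq$, a long enough list gains more than the factor $n^{2d}$ needed to specify the wrong pairs.
This is Lemma~\ref{lemma:wrong}.
Lemma~\ref{lemma:core} shows that the true intersection has a large $k$-core.

\section{Achievability}
\label{section:achievability}
Throughout this section we condition on $\bfmu$ and relabel $\bfG_b$ so that $\bfmu=\id$.
The pairs $(\bfG_a(w),\bfG_b(w))$ are then independent for distinct $w$.

\subsection{Incorrect alignments}
\begin{lemma}
  \label{lemma:wrong}
  Let $j$ and $k$ be positive integers with $k>7j$. Then
  \[
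    \Pr\bigl[\delta(\bfG_a\wedge_\mu\bfG_b)\geq k\text{ for some matching }\mu\not\subseteq\id\bigr]
    \leq\sum_{d=1}^n(n^2\xi)^d,
    \qquad\text{where }\xi=\left(\frac{nq}{k-7j}\right)^{j}.
  \]
\end{lemma}
\begin{proof}
  Fix $d\geq1$ and let $m=jd$.
  A \emph{certificate} consists of a function $\sigma:[n]\to[n]$ that moves exactly $d$ vertices, together with a sequence $(u_1,v_1),\dots,(u_m,v_m)$ in which every $u_i$ is moved by $\sigma$.
  Writing $w_i=\{u_i,v_i\}$, we require that
  \begin{equation}
    w_1,\dots,w_m,\ \sigma(w_1),\dots,\sigma(w_m)\quad\text{are $2m$ distinct elements of }\tbinom{[n]}{2}. \label{distinct}
  \end{equation}
  The certificate is \emph{valid} if $\bfG_a(w_i)=\bfG_b(\sigma(w_i))=1$ for all $i$.
  By \eqref{distinct}, these $2m$ edge variables are independent, so a certificate is valid with probability $q^m$.
  There are at most $n^{2d}$ functions $\sigma$, and at most $(dn)^m$ sequences for each.
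  Hence the number $\bfN$ of valid certificates satisfies
  \begin{equation}
    \E\bfN\leq n^{2d}(dnq)^m. \label{few}
  \end{equation}

  Now suppose that some matching $\mu$ moves exactly $d$ vertices and has $\delta(\bfG_a\wedge_\mu\bfG_b)\geq k$.
  Let $\sigma$ agree with $\mu$ on its domain and fix all other vertices.
  Call $(u,v)$ \emph{eligible} if $w=\{u,v\}$ is an edge of $\bfG_a\wedge_\mu\bfG_b$ and $\mu(u)\notin w$.
  For such a pair, $u$ is moved and $\mu(w)\neq w$.
  Each moved vertex $u$ has at least $k-1$ neighbors other than $\mu(u)$, so there are at least $(k-1)d$ eligible pairs.

  Choose $m$ eligible pairs in succession, maintaining \eqref{distinct}.
  Since $\mu$ is injective, an earlier choice $w_i$ excludes only the edges $w$ with
  \[
    w=w_i,\qquad w=\mu(w_i),\qquad\text{or}\qquad\mu(w)=w_i.
  \]
  These are at most three edges, and so at most six eligible pairs.
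  Every step therefore has at least $(k-1)d-6m\geq(k-7j)d$ choices, and every resulting sequence forms a valid certificate with $\sigma$.
  Thus
  \[
    \bfN\geq\bigl((k-7j)d\bigr)^m.
  \]
  By Markov's inequality and \eqref{few}, this has probability at most $(n^2\xi)^d$.
  Sum over $d$.
\end{proof}

\subsection{The core of the true intersection}
We use the Chernoff bound $\Pr[\bfX\leq(1-\eta)\E\bfX]\leq\exp(-\eta^2\E\bfX/2)$ for binomial $\bfX$ and $0<\eta<1$ \cite[Theorem~2.1]{JLR}.

\begin{lemma}
  \label{lemma:core}
  Fix $0<\epsilon<1$. If $\lambda\to\infty$ and $k\leq(1-\epsilon)\lambda$, then with probability $1-o(1)$ the $k$-core of $\bfG_a\wedge_{\id}\bfG_b$ omits fewer than $ne^{-\epsilon^2\lambda/10}$ vertices.
\end{lemma}
\begin{proof}
  Let $s=\lceil ne^{-\epsilon^2\lambda/10}\rceil=o(n)$.
  Delete vertices of current degree less than $k$, one at a time, until none is left to delete.
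  The survivors lie in the $k$-core.
  If at least $s$ vertices are deleted, then the first $s$ of them form a set $S$ joined to its complement by fewer than $ks$ edges.

  For a fixed $S$ of size $s$, the number $\bfX$ of these edges is binomial with mean $s(n-s)p_{11}=(1-o(1))s\lambda$.
  For large $n$ we have $ks\leq(1-\epsilon/2)\E\bfX$, and so $\Pr[\bfX<ks]\leq e^{-\epsilon^2s\lambda/9}$.
  The probability that any such $S$ exists is at most
  \[
    \left(\frac{en}{s}\right)^{s}e^{-\epsilon^2s\lambda/9}\leq e^{s(1-\epsilon^2\lambda/90)}=o(1).\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \eqref{correlation}, there is a constant $c>0$ such that for large $n$,
  \[
    \frac{nq}{\lambda}=p_{11}+p_{01}+p_{10}+\frac{p_{01}p_{10}}{p_{11}}\leq p_{11}+n^{-c}.
  \]
  Apply Lemma~\ref{lemma:wrong} with $j=\lfloor\epsilon\lambda/14\rfloor$.
  By \eqref{window}, $k-7j\geq(p_{11}+\epsilon/2)\lambda$, so
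  \[
    \xi\leq\left(\frac{p_{11}+n^{-c}}{p_{11}+\epsilon/2}\right)^{j}.
  \]
  If $p_{11}\leq n^{-1/2}$, the fraction is $n^{-\Omega(1)}$ and $j\to\infty$.
  Otherwise $j=\Omega(\sqrt n)$, and the fraction is at most $1-\epsilon/4$ for large $n$, since $p_{11}+\epsilon/2\leq1$.
  In both cases $\xi\leq n^{-3}$ for large $n$.

  Hence, with probability $1-O(1/n)$, every matching with $\delta(\bfG_a\wedge_\mu\bfG_b)\geq k$ is a restriction of $\id$.
  The domain of any such restriction lies in the $k$-core of $\bfG_a\wedge_{\id}\bfG_b$.
  The restriction of $\id$ to that core is therefore the only $k$-core alignment, and Lemma~\ref{lemma:core} bounds its size.
\end{proof}

\section{Converse}
\label{section:converse}
As in \cite{CK,CKMP}, the obstruction comes from isolated vertices of the true intersection.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
  Condition on the observed graphs, and let them have $e_a$ and $e_b$ edges.
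  A bijection whose aligned intersection has $t$ edges has posterior probability proportional to
  \[
    p_{11}^{t}\,p_{10}^{e_a-t}\,p_{01}^{e_b-t}\,p_{00}^{\binom n2-e_a-e_b+t}.
  \]
  This is nondecreasing in $t$, because $p_{01}p_{10}<p_{00}p_{11}$.
  Permuting the images of isolated vertices of the intersection destroys none of its edges.
  So a bijection whose intersection has at least $h$ isolated vertices has posterior probability at most $1/h!$.

  Let $\bfI$ be the number of isolated vertices of $\bfG_a\wedge_{\bfmu}\bfG_b$.
  It has mean $n(1-p_{11})^{n-1}=\Omega(n)$ and variance at most $n+n^2p_{11}=O(n)$.
  For $h=\lceil\E\bfI/2\rceil$, Chebyshev's inequality gives $\Pr[\bfI<h]=o(1)$.
  A matching of size at least $n-r$ extends to at most $r!$ bijections.
  The probability of success is therefore at most $\Pr[\bfI<h]+r!/h!=o(1)$.
\end{proof}

\end{document}
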